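\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{exm}{Example}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Q{{\mathbb{Q}}}
\def\D{{\mathbb{D}}}
\def\T{{\mathcal{T}}}
\def\Z{{\mathcal{Z}}}
\def\A{{\mathcal{A}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}
\newcommand{\cl}{\overline}

\title[The zero-free kernel of the independence polynomial]{Singular orbits and the zero-free kernel of the independence polynomial}
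\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_\Delta$ be the largest open subset of $\C$ in which no graph of maximum degree at most $\Delta$ has a zero of its independence polynomial. De Boer, Buys, Guerini, Peters and Regts conjectured that $U_\Delta$ is connected. We prove this for every $\Delta\geq 1225$, in the stronger form that $U_\Delta$ is a star-shaped Jordan domain. For these degrees, the curve $\partial U_\Delta$ is the exact threshold for approximate counting: the independence polynomial can be approximated in polynomial time at every rational point inside the curve, and is hard to approximate at every rational point outside. The proof combines the normality of singular orbits on a \emph{kernel} with a new maximum principle for the postsingular set.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph. Its \emph{independence polynomial}, also known as the partition function of the hard-core model, is
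\[
Z_G(\lambda):=\sum_{I}\lambda^{|I|},
\]
where $I$ runs over all sets of pairwise nonadjacent vertices. For $\Delta\geq 3$, let $\Z_\Delta$ be the set of all zeros of $Z_G$ as $G$ ranges over the graphs of maximum degree at most $\Delta$. We are interested in the shape of the \emph{zero-free set}
\[
U_\Delta:=\C\setminus\cl{\Z_\Delta}.
\]
(The notions and earlier results that we use are collected in Section \ref{sec_pre}.) Put
\[
\lambda_*(\Delta):=\frac{(\Delta-1)^{\Delta-1}}{\Delta^{\Delta}},\qquad
\lambda_c(\Delta):=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}.
\]
The set $U_\Delta$ contains the disk $\{|\lambda|<\lambda_*(\Delta)\}$ \cite{shearer,scott_sokal} and the interval $[0,\lambda_c(\Delta))$ \cite{peters_regts}; further subsets are given in \cite{bcsv}. It is contained in an explicit cardioid \cite{bggs,bbgpr}, but in general it does not fill this cardioid \cite{buys,bbp}.

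The set $U_\Delta$ governs the complexity of approximating $Z_G(\lambda)$. There is an efficient algorithm in the component of $U_\Delta$ that contains $0$ \cite{barvinok,patel_regts}. In the other direction, de Boer, Buys, Guerini, Peters and Regts \cite{bbgpr} proved that the parameters at which the problem is \#P-hard accumulate at every point of $\cl{\Z_\Delta}$. These results say nothing about other components of $U_\Delta$. The same authors conjectured that there are none, that is, that \emph{$U_\Delta$ is connected for every $\Delta\geq 3$}. To our knowledge, this was not known for any $\Delta$.

The components of $U_\Delta$ are the kernels of a natural sequence of domains. For families of entire maps, kernels were studied by Mihaljevi\'{c}-Brandt \cite{mihaljevic}, following Krauskopf and Kriete \cite{krauskopf_kriete}. The guiding example there is $(1+z/n)^n\to\e^z$, and the idea is to keep track of singular orbits along the approximation. On a kernel these orbits omit fixed values, so they form a normal family, and normality forces stability on the whole kernel. A similar normality argument applies to the recursion that computes $Z_G$ on trees, which for large $\Delta$ also approximates the exponential map. It confines the singular orbits to a disk of radius $O(1/\Delta)$, on \emph{every} kernel. We then show that orbits confined in this way cannot leave the disk when $\lambda$ moves towards $0$. This gives our main theorem.

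\begin{Theorem}
\label{thm_main}
Let $\Delta\geq 1225$. There is a continuous function $r:\R/2\pi\mathbb{Z}\to[\lambda_*(\Delta),\lambda_c(\Delta)]$ such that
\[
U_\Delta=\{t\e^{i\theta}: \theta\in\R,\ 0\leq t<r(\theta)\}.
\]
In particular, $U_\Delta$ is connected, and $\cl{\Z_\Delta}$ is the closed exterior of a Jordan curve.
\end{Theorem}

\begin{Remark}
The closest earlier result is due to Bencs, Buys and Peters \cite{bbp}. They proved that the rescaled zero-free sets converge, as $\Delta\to\infty$, to a set defined by a semigroup of exponential maps. For that semigroup one can pass to convex invariant sets, which makes the limit set star-shaped. This is not available for finite $\Delta$, and a statement about the limit does not exclude small extra components for any given $\Delta$. Montel's theorem was applied to the independence polynomial in \cite{peters_regts}, and it is central to \cite{bbgpr}. The main new ingredient here is the identity \eqref{eq_identity}, together with the maximum principle that follows from it.
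\end{Remark}

For the same degrees, we can classify the approximation problem at every rational parameter off the curve $\partial U_\Delta$. Part $(ii)$ below holds at each such parameter, not only on a dense set.

\begin{Theorem}
\label{thm_main2}
Let $\Delta\geq 1225$ and $\lambda\in\Q[i]\setminus\partial U_\Delta$. On graphs $G$ of maximum degree at most $\Delta$, the following holds.
\begin{itemize}
\item[$(i)$] If $\lambda\in U_\Delta$, then there is an FPTAS for $Z_G(\lambda)$.
\item[$(ii)$] If $\lambda\notin U_\Delta\cup(0,\infty)$, then it is \#P-hard to approximate $|Z_G(\lambda)|$ within a factor $1.01$.
\end{itemize}
\end{Theorem}

The remaining parameters are the real numbers $\lambda>\lambda_c(\Delta)$. For these, it is known that there is no efficient randomized approximation scheme unless $\mathrm{NP}=\mathrm{RP}$ \cite{sly_sun,gsv}.

We do not settle the conjecture for $3\leq\Delta\leq 1224$. Our maximum principle holds for all degrees, but we can verify its hypothesis on all of $U_\Delta$ only when $\Delta$ is large.

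\subsection*{Structure of the article}
Section \ref{sec_pre} sets up the recursion on trees and states the results that we quote. Theorem \ref{thm_main} is proved in Section \ref{sec_main}. The last section contains the applications, including Theorem \ref{thm_main2}.

\section{Preliminary notions}
\label{sec_pre}

Throughout, $\Delta\geq 3$ and $d:=\Delta-1$. We write $|G|$ for the number of vertices of a graph $G$. For $z\in\C\setminus\{0\}$ we put
\[
\sigma(z):=|\Ima z|/|z|=|\sin\arg z|.
\]
Note that $\sigma(1/z)=\sigma(z)$ and $\sigma(zw)\leq\sigma(z)+\sigma(w)$.

\subsection*{Trees and singular orbits}
Let $\T$ be the set of finite rooted trees in which every vertex has at most $d$ children, including the empty tree. For a vertex $v$ of $T\in\T$, let $T_v$ be the subtree formed by $v$ and its descendants. Both $T_v$ and $T\setminus T_v$ belong to $\T$.

Write $Z_T=\Zin_T+\Zout_T$, where $\Zin_T$ collects the independent sets that contain the root, and define
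\[
R_T:=\Zin_T/\Zout_T,\qquad q_T:=\Zin_T/Z_T=R_T/(1+R_T).
\]
For the empty tree, $Z_T=\Zout_T=1$ and $R_T=q_T=0$. If $T$ is nonempty and $c$ runs over the children of its root, then $\Zout_T=\prod_c Z_{T_c}$ and $\Zin_T=\lambda\prod_c\Zout_{T_c}$. Hence
\begin{equation}
\label{eq_rec}
R_T=\frac{\lambda}{\prod_c(1+R_{T_c})}=\lambda\prod_c(1-q_{T_c}),\qquad q_T=R_T\,(1-q_T).
\end{equation}
Thus the numbers $R_T(\lambda)$ are obtained from $0$ by repeated use of the map $(z_1,\dots,z_d)\mapsto\lambda/\prod(1+z_i)$. Since $0$ is the only finite critical value of
\[
f_\lambda(z):=\lambda/(1+z)^d,
\]
we regard the $R_T(\lambda)$ as \emph{singular orbits}, and their closure as the \emph{postsingular set}.

\begin{exm}
If $|\lambda|\leq\lambda_*(\Delta)=\frac1\Delta(1-\frac1\Delta)^d$, then \eqref{eq_rec} and induction on $|T|$ give Shearer's bound
\begin{equation}
\label{eq_shearer}
Z_T(\lambda)\neq0,\quad |R_T(\lambda)|\leq 1/\Delta,\quad |q_T(\lambda)|\leq 1/d\qquad(T\in\T).
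\end{equation}
Note that $\lambda_*(\Delta)>1/(\e\Delta)$.
\end{exm}

Trees can also be used to change the parameter. Let $T\in\T$, and let $G$ have maximum degree at most $\Delta-k$. For each vertex of $G$ take $k$ new copies of $T$ and join their roots to that vertex. The resulting graph $G'$ has maximum degree at most $\Delta$. If $Z_T(\lambda)\neq0$, then
\begin{equation}
\label{eq_attach}
Z_{G'}(\lambda)=Z_T(\lambda)^{k|G|}\,Z_G(\mu_{T,k}(\lambda)),\quad\text{where}\quad
\mu_{T,k}(\lambda):=\lambda\,(1-q_T(\lambda))^k .
\end{equation}

\subsection*{Kernels}
For every connected graph $G$ of maximum degree at most $\Delta$, there is a tree $T$ of maximum degree at most $\Delta$ such that $Z_G$ divides $Z_T$ (see \cite{bencs}, which builds on \cite{scott_sokal,weitz}). Rooted at a leaf, this tree belongs to $\T$. Hence
\[
\Z_\Delta=\{\lambda: Z_T(\lambda)=0\text{ for some }T\in\T\}.
\]

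\begin{Definition}
A \emph{kernel} of a sequence of domains $\Omega_n\subset\C$ is a maximal domain $\Omega$ with the property that each compact subset of $\Omega$ lies in $\Omega_n$ for all large $n$.
\end{Definition}

Let $\Omega_n$ be the complement of the finite set of zeros of all $Z_T$ with $T\in\T$ and $|T|\leq n$. These domains decrease, so their kernels are precisely the components of $U_\Delta$. The conjecture says that $(\Omega_n)$ has only one kernel.

\subsection*{Known results}
An \emph{FPTAS} for $Z_G(\lambda)$, where $\lambda$ and $\Delta$ are fixed, is a deterministic algorithm that takes $G$ and $\eta\in(0,1)$ and returns a number $\xi$ with $|\xi-Z_G(\lambda)|\leq\eta|Z_G(\lambda)|$, in time polynomial in $|G|/\eta$. The cardioid mentioned in the introduction is
\[
\Lambda_\Delta:=\{q/(1-q)^\Delta: |q|\leq 1/d\}.
\]
It lies in the disk $\{|\lambda|\leq\lambda_c(\Delta)\}$ and meets $\R$ in $[-\lambda_*(\Delta),\lambda_c(\Delta)]$.

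\begin{Theorem}
\label{thm_known}
Let $\Delta\geq3$ and consider graphs of maximum degree at most $\Delta$.
\begin{itemize}
\item[$(a)$] {\rm(Peters and Regts \cite{peters_regts})} $[0,\lambda_c(\Delta))\subset U_\Delta$.
\item[$(b)$] {\rm(Barvinok \cite{barvinok}, Patel and Regts \cite{patel_regts})} If $\lambda\in\Q[i]$ and $[0,1]\cdot\lambda\subset U_\Delta$, then there is an FPTAS for $Z_G(\lambda)$.
\item[$(c)$] {\rm(Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{bggs})} If $\lambda\in\Q[i]$ and $\lambda\notin\Lambda_\Delta\cup[0,\infty)$, then it is \#P-hard to approximate $|Z_G(\lambda)|$ within a factor $1.01$.
\end{itemize}
\end{Theorem}

The connectedness of $U_\Delta$ will not depend on Theorem \ref{thm_known}. We use $(a)$ for the continuity of $r$ at $\theta=0$, and $(b)$ and $(c)$ for Theorem \ref{thm_main2}.

\section{Stability of zero-free parameters}
\label{sec_main}

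We compare $U_\Delta$ with the set of parameters whose postsingular set lies in a small disk. First we show that every kernel is contained in this set, and then that this set is star-shaped.

\begin{notations}
For $0<\eps<1$ and $n\geq1$, let
\begin{align*}
D_\eps&:=\{z\in\C:|z|\leq\eps|1+z|\},\\
B_{\eps,n}&:=\{\lambda\in\C:|\Zin_T(\lambda)|\leq\eps|Z_T(\lambda)|\text{ for all }T\in\T\text{ with }|T|\leq n\},
\end{align*}
and $B_\eps:=\bigcap_n B_{\eps,n}$.
\end{notations}

The set $D_\eps$ is the closed disk with radius $\varrho:=\eps/(1-\eps^2)$ and centre $\eps\varrho$. It contains $0$ in its interior and does not contain $-1$. The sets $B_{\eps,n}$ and $B_\eps$ are closed.

If $\lambda\in B_{\eps,n}$, then $Z_T(\lambda)\neq0$ whenever $|T|\leq n$. Indeed, $Z_T(\lambda)=0$ would give $\Zin_T(\lambda)=\Zout_T(\lambda)=0$, and hence a smaller tree $T_c$ with $Z_{T_c}(\lambda)=0$. So $\lambda\in B_{\eps,n}$ if and only if $Z_T(\lambda)\neq0$ and $R_T(\lambda)\in D_\eps$ whenever $|T|\leq n$. In particular,
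\begin{equation}
\label{eq_int}
\operatorname{int}B_\eps\subset U_\Delta.
\end{equation}

\subsection*{Singular orbits on a kernel}
The following lemma resembles the normality theorem in \cite[Section 3]{mihaljevic}; see also \cite{bbgpr}.

\begin{Lemma}
\label{lem_normal}
The family $\{R_T\}_{T\in\T}$ is normal in $U_\Delta\setminus\{0\}$.
\end{Lemma}

\begin{proof}
For nonempty $T$, each of $Z_T$, $\Zout_T$ and $\Zin_T/\lambda$ is a product of independence polynomials of trees in $\T$. Hence $R_T$ omits $0$, $-1$ and $\infty$ in $U_\Delta\setminus\{0\}$, and Montel's theorem applies.
\end{proof}

The next statement is known \cite{bggs,bbgpr}. We include a short proof, in which normality prevents the singular orbits from accumulating at a repelling fixed point. The trees $F_n$ in the proof are taken from \cite{bggs}.

\begin{Proposition}
\label{prop_bounded}
For every $\Delta\geq3$ and $\lambda\in U_\Delta$ we have $|\lambda|\leq\lambda_c(\Delta)$.
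\end{Proposition}

\begin{proof}
Otherwise there is an open disk $V\subset U_\Delta\setminus\R$ on which $|\lambda|>\lambda_c(\Delta)$. Let $\A$ be the closure of $\{R_T|_V\}_{T\in\T}$ under spherical locally uniform convergence. This family is normal by Lemma \ref{lem_normal}. By Hurwitz's theorem, a member of $\A$ that takes one of the values $-1$, $\infty$ is constant. If $a_1,\dots,a_d\in\A$ omit these values, then $\lambda/\prod(1+a_i)\in\A$ by \eqref{eq_rec}.

We first find a repelling fixed point of $f_\lambda$ in $\A$. For $\lambda\in V$, consider the roots of
\[
z^{d+1}-z^d-\lambda=0.
\]
They are simple, since the critical values of $z^{d+1}-z^d$ are real. Each root satisfies $|z-1|=|\lambda||z|^{-d}$, and so
\[
2\Rea z=1+|z|^2-|\lambda|^2|z|^{-2d}.
\]
Thus $\Rea z$ is a strictly increasing function of $|z|$. Two different roots of equal modulus would be conjugate, which is impossible as $\lambda\notin\R$. So there is a unique root $z(\lambda)$ of largest modulus. It is holomorphic in $V$, and it also has the largest real part. By the Gauss--Lucas theorem, $\Rea z(\lambda)\geq d/(d+1)>1/2$.

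Put $p:=z(\lambda)-1$ and $q:=p/(1+p)$. Then $f_\lambda(p)=p$, $f_\lambda'(p)=-dq$ and $|q|<1$. Moreover, $\lambda=q/(1-q)^\Delta$. This shows that $q'$ has no zeros in $V$ and, as $\lambda\notin\Lambda_\Delta$, that
\[
1<|dq|<d.
\]

Let $F_n$ be the empty tree for $n\leq0$. For $n\geq1$, let $F_n$ consist of a root with the subtrees $F_{n-1},\dots,F_{n-d}$. By \eqref{eq_rec} and induction, $1+R_{F_n}=y_n/y_{n-1}$, where $y_n=1$ for $n\leq0$ and $y_n=y_{n-1}+\lambda y_{n-d-1}$ for $n\geq1$. We have
\[
\sum_{n\geq-d}y_n t^{n+d}=\frac{1}{1-t-\lambda t^{d+1}}.
\]
By partial fractions, $y_n$ is a linear combination of the $n$-th powers of the roots above, with nonzero coefficients. Hence $R_{F_n}\to p$ locally uniformly in $V$, and $p\in\A$.

Next we approach $p$ at a known speed. Let $a_0:=0$ and
\[
a_{n+1}:=\frac{\lambda}{(1+p)^{d-1}(1+a_n)}=\frac{p(1+p)}{1+a_n}.
\]
This M\"obius recursion gives $(a_n-p)/(a_n+1+p)=(-q)^{n+1}$, that is,
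\begin{equation}
\label{eq_an}
a_n-p=(1+2p)\,\frac{(-q)^{n+1}}{1-(-q)^{n+1}},\qquad\text{where } 1+2p\neq0.
\end{equation}
All $a_n$ are finite, so none takes the value $-1$, and $a_n\in\A$ by induction.

Fix $\lambda_0\in V$. By Koenigs' theorem there are $\delta>0$ and univalent maps $\Psi_\lambda:\{|\zeta|<2\delta\}\to\C\setminus\{-1\}$, holomorphic in $\lambda$ near $\lambda_0$, such that $\Psi_\lambda(0)=p$, $\Psi'_\lambda(0)=1$ and $f_\lambda(\Psi_\lambda(\zeta))=\Psi_\lambda(-dq\zeta)$ whenever $|dq\zeta|<2\delta$. By \eqref{eq_an}, for large $n$ we have $\Psi_\lambda^{-1}(a_n)=(-q)^{n+1}h_n$, where $h_n\to1+2p$ uniformly near $\lambda_0$. Choose $l=l(n)\geq0$ such that
\[
\zeta_n:=(-dq)^l(-q)^{n+1}h_n\qquad\text{satisfies}\qquad \delta/d<|\zeta_n(\lambda_0)|\leq\delta.
\]
Then $b_n:=f_\lambda^l(a_n)$ belongs to $\A$, since none of the intermediate iterates equals $-1$ at $\lambda_0$. Near $\lambda_0$ we have $b_n=\Psi_\lambda(\zeta_n)$, so $b_n(\lambda_0)$ is bounded. On the other hand, at $\lambda_0$,
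\[
\zeta_n'/\zeta_n=(l+n+1)\,q'/q+O(1)\to\infty.
\]
Hence $b_n'(\lambda_0)\to\infty$. By Marty's criterion, this contradicts the normality of $\A$.
\end{proof}

We will apply Proposition \ref{prop_bounded} in a smaller degree. For $\Delta\geq1225$, put
\[
m:=\lfloor\Delta/5\rfloor,\qquad k:=\Delta-m\geq 4\Delta/5.
\]
For $j\geq4$ we have $\lambda_c(j)<\e(j-1)/(j-2)^2<\e/(j-3)$. Since $m-4\geq(\Delta-24)/5$, it follows that
\begin{equation}
\label{eq_14}
\lambda_c(m-1),\ \lambda_c(m)<\frac{5\e}{\Delta-24}<\frac{14}{\Delta}.
\end{equation}

\begin{Lemma}
\label{lem_apriori}
Let $\Delta\geq1225$ and $\lambda\in\C$. Suppose that $|\mu_{T,k}(\lambda)|\leq14/\Delta$ for every $T\in\T$ with $Z_T(\lambda)\neq0$. Then $\lambda\in B_{35/\Delta}$.
\end{Lemma}

\begin{proof}
By \eqref{eq_shearer} we may assume that $\Delta|\lambda|\geq1/\e$. Put $\kappa:=(14/(\Delta|\lambda|))^{1/k}$. The hypothesis says that $|1-q_T(\lambda)|\leq\kappa$ whenever $Z_T(\lambda)\neq0$. The empty tree shows that $\kappa\geq1$. As $\Delta/k\leq5/4$ and $14\e<(5/2)^4$, we obtain
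\[
|\lambda|\kappa^\Delta\leq\frac{14}{\Delta}\Big(\frac{14}{\Delta|\lambda|}\Big)^{1/4}
\leq\frac{14}{\Delta}\,(14\e)^{1/4}<\frac{35}{\Delta}.
\]
Let $T$ be nonempty and assume inductively that $Z_S(\lambda)\neq0$ for all smaller $S\in\T$. Then $\Zout_T(\lambda)\neq0$, and $|R_T(\lambda)|\leq|\lambda|\kappa^d<1$ by \eqref{eq_rec}. Hence $Z_T(\lambda)\neq0$, and
\[
|q_T(\lambda)|=|R_T(\lambda)|\,|1-q_T(\lambda)|\leq|\lambda|\kappa^\Delta<35/\Delta.\qedhere
\]
\end{proof}

\begin{Theorem}[Control of the postsingular set]
\label{thm_control}
If $\Delta\geq1225$, then $U_\Delta=\operatorname{int}B_{35/\Delta}$.
\end{Theorem}

\begin{proof}
Let $T\in\T$. The rational function $\mu_{T,k}$ has derivative $1$ at $0$, so it is an open map. It has no poles in $U_\Delta$. By \eqref{eq_attach}, the open set $\mu_{T,k}(U_\Delta)$ is disjoint from $\Z_m$, and so it lies in $U_m$. Proposition \ref{prop_bounded} and \eqref{eq_14} give $|\mu_{T,k}|<14/\Delta$ on $U_\Delta$. Thus $U_\Delta\subset B_{35/\Delta}$ by Lemma \ref{lem_apriori}. Since $U_\Delta$ is open, the claim follows from \eqref{eq_int}.
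\end{proof}

\begin{Remark}
In the variables $X_T=\Delta R_T$, the recursion \eqref{eq_rec} reads $X_T=\Delta\lambda\prod_c(1+X_{T_c}/\Delta)^{-1}$. On bounded sets this is close to the exponential recursion $X_T=\Delta\lambda\exp(-\frac1\Delta\sum_cX_{T_c})$. Theorem \ref{thm_control} says that on each kernel the $X_T$ stay in a bounded set that does not depend on $\Delta$. So the approximation holds along all singular orbits; it is dynamical in the spirit of \cite{mihaljevic}.
\end{Remark}

\subsection*{A maximum principle}
For $\lambda>0$ it is a familiar fact that lowering $\lambda$ amounts to deleting vertices at random. For complex $\lambda$, the weights in the resulting formula for $R_T$ are not probabilities. The next lemma shows that on trees they can be replaced by real weights. For a vertex $v$ of $T$ we abbreviate $q_v:=q_{T_v}$, and all functions are evaluated at $\lambda$.

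\begin{Lemma}
\label{lem_identity}
Let $T\in\T$ have root $o$, and suppose that $Z_S(\lambda)\neq0$ for all $S\in\T$ with $|S|\leq|T|$. Then there are complex numbers $s_v$ and $g_v$, $v\in T$, with $s_o=1$ and $\lambda R_T'=\sum_vg_v$, such that the numbers
\[
x_v:=|s_v|^2\,(R_T-R_{T\setminus T_v})
\]
satisfy $g_o=x_o=R_T$ and
\begin{equation}
\label{eq_edge}
g_c=-q_c\,g_v=x_c-|q_c|^2x_v\qquad\text{whenever $c$ is a child of $v$}.
\end{equation}
In particular,
\begin{equation}
\label{eq_identity}
\lambda R_T'=\sum_{v\in T}|s_v|^2\Big(1-\sum_{c\text{ child of }v}|q_c|^2\Big)\,(R_T-R_{T\setminus T_v}).
\end{equation}
\end{Lemma}

\begin{proof}
Put $u_v:=R_T-R_{T\setminus T_v}$, $s_o:=1$ and $g_o:=R_T=s_ou_o$. Let $c\neq o$ be a vertex with parent $v$. Write $\Zin_T=I_0+I_1$ and $\Zout_T=O_0+O_1$, where $I_1$ and $O_1$ collect the independent sets that contain $c$. Define
\[
s_c:=O_0/\Zout_T,\qquad g_c:=(I_1-R_TO_1)/\Zout_T.
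\]
The operator $\lambda\,\partial/\partial\lambda$ counts each independent set once for each of its vertices. So the quotient rule gives $\lambda R_T'=\sum_vg_v$.

An independent set that avoids $c$ consists of an arbitrary independent set of $T\setminus T_c$ and an independent set of $T_c$ that avoids $c$. Hence $I_0=R_{T\setminus T_c}O_0$. An independent set that contains $c$ avoids $v$, so in the same way $I_1=R_{T\setminus T_v}O_1$. (If $v=o$, both sides vanish.) Finally, among the sets that avoid both $o$ and $v$, the part in $T_c$ can be chosen freely. Therefore
\[
1-s_c=O_1/\Zout_T=s_vq_c.
\]

The equation $R_T(O_0+O_1)=I_0+I_1$ now reads $s_cu_c+(1-s_c)u_v=0$, and so
\[
g_c=-(1-s_c)u_v=s_cu_c.
\]
Thus $g_w=s_wu_w$ for every vertex $w$, and $g_c=-q_cs_vu_v=-q_cg_v$. Combining the two expressions for $g_c$, we also get
\[
g_c=\cl{s_c}\,g_c+(1-\cl{s_c})\,g_c=|s_c|^2u_c-|1-s_c|^2u_v=x_c-|q_c|^2x_v.
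\]
This proves \eqref{eq_edge}. Summing over the vertices gives \eqref{eq_identity}.
\end{proof}

If all $|q_c|$ are smaller than $1/\sqrt d$, then the weights in \eqref{eq_identity} are nonnegative. As $|\lambda|$ decreases, each $R_T$ then moves towards a convex combination of other points of the postsingular set. We need a version of this that allows $\arg\lambda$ to vary a little as well.

\begin{Lemma}
\label{lem_boundary}
Let $0<\eps<1/\sqrt d$ and
\[
L:=\frac{6(1+d\eps)}{(1-\eps)(1-d\eps^2)}.
\]
Suppose that $\lambda\in B_{\eps,n}$, $|T|\leq n$ and $R_T(\lambda)\in\partial D_\eps$. Let $\nu$ be the outer unit normal of $D_\eps$ at this point, and put $W:=\cl\nu\,\lambda R_T'(\lambda)$. Then
\[
\Rea W>0\qquad\text{and}\qquad\sigma(\lambda)\,|W|\leq L\Rea W.
\]
\end{Lemma}

\begin{proof}
Since $R_T(\lambda)\neq0$, the tree $T$ is nonempty and $\lambda\neq0$. We have $|q_v|\leq\eps$ for all $v$, and $q_v\neq0$ by \eqref{eq_rec}. Take $g_v$ and $x_v$ from Lemma \ref{lem_identity} and multiply them all by $\cl\nu$, keeping the notation. Then \eqref{eq_edge} still holds, all $g_v$ are nonzero, and $W=\sum_vg_v$.

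As $R_{T\setminus T_v}\in D_\eps$, we have $\Rea x_v\geq0$ for every $v$. At the root, $g_o=x_o=\varrho(1+\eps\cl\nu)$. Hence $X:=\sum_v\Rea x_v$ is positive, and
\begin{equation}
\label{eq_root}
(1-\eps)|g_o|\leq(1+\eps)\Rea x_o\leq2X.
\end{equation}
Taking real parts in $g_c=x_c-|q_c|^2x_v$ and summing, we obtain
\begin{equation}
\label{eq_real}
\Rea W\geq(1-d\eps^2)X>0,\qquad\sum_v|\Rea g_v|\leq2X.
\end{equation}

It remains to estimate $\sum_v|g_v|$. If $c$ is a child of $v$, then $g_c=-q_cg_v$ gives
\[
|g_c|\,\sigma(q_c)=\frac{|\Ima(g_c\cl{g_v})|}{|g_v|}\leq|\Rea g_c|+\eps|\Rea g_v|.
\]
By \eqref{eq_real}, it follows that
\[
Y:=\sum_{c\neq o}|g_c|\,\sigma(q_c)\leq2(1+d\eps)X.
\]
By \eqref{eq_rec}, every vertex $v$ satisfies $q_v=\lambda(1-q_v)\prod_c(1-q_c)$, where $c$ runs over the children of $v$. Also $\sigma(1-q)\leq|q|\sigma(q)/(1-\eps)$ for $0<|q|\leq\eps$. The subadditivity of $\sigma$ therefore yields
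\[
(1-\eps)\,\sigma(\lambda)\leq\sigma(q_v)+\sum_c|q_c|\,\sigma(q_c).
\]
Multiply by $|g_v|$ and sum over $v\neq o$. Since $|g_v||q_c|=|g_c|$, the right-hand sides add up to at most $2Y$. Together with \eqref{eq_root}, this gives
\[
(1-\eps)\,\sigma(\lambda)\,|W|\leq2Y+2X\leq6(1+d\eps)X.
\]
The first inequality in \eqref{eq_real} completes the proof.
\end{proof}

\begin{Theorem}[Maximum principle]
\label{thm_star}
Let $\Delta\geq3$, $0<\eps<1/\sqrt d$ and $\lambda\in B_\eps$. Then $t\lambda\in B_\eps$ for $0<t<1$. If $\lambda\notin\R$, then even $t\lambda\in\operatorname{int}B_\eps$.
\end{Theorem}

\begin{proof}
Consider the path $\gamma(s):=\lambda\e^{-s\omega}$, $0\leq s\leq1$. Here either $\omega=1$, or $\lambda\notin\R$ and $\omega$ is any complex number with $|\omega-1|<\sigma(\lambda)/(2L)$. In the second case,
\[
\sigma(\gamma(s))\geq\sigma(\lambda)-|\omega-1|>\sigma(\lambda)/2>L|\omega-1|.
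\]

Fix $n$, and suppose that $\gamma(s)\in B_{\eps,n}$ for some $s<1$. Let $T$ be a tree with $|T|\leq n$ and $R_T(\gamma(s))\in\partial D_\eps$. In both cases, Lemma \ref{lem_boundary} at the parameter $\gamma(s)$ gives
\[
\frac{\partial}{\partial s}\,|R_T(\gamma(s))-\eps\varrho|=-\Rea(\omega W)\leq-\Rea W+|\omega-1||W|<0.
\]
There are only finitely many trees with $|T|\leq n$. Hence $\gamma(s')\in B_{\eps,n}$ for all $s'>s$ close to $s$. Since $B_{\eps,n}$ is closed and contains $\gamma(0)$, it contains the whole path. As $n$ was arbitrary, the path lies in $B_\eps$.

Taking $\omega=1$, we get $t\lambda\in B_\eps$ for $1/\e\leq t<1$. If $\lambda\notin\R$ and $0<s\leq1$, then the points $\lambda\e^{-s\omega}$ fill a neighbourhood of $\lambda\e^{-s}$ as $\omega$ varies. This proves both claims for $t\geq1/\e$, and repeating the argument proves them for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
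Let $\eps:=35/\Delta$. Since $\Delta\geq35^2$, we have $d\eps^2<1$. By Theorem \ref{thm_control}, $U_\Delta=\operatorname{int}B_\eps$. For $0<t<1$, the open set $tU_\Delta$ lies in $B_\eps$ by Theorem \ref{thm_star}, and hence in $U_\Delta$. Also $U_\Delta$ contains $\{|\lambda|<\lambda_*(\Delta)\}$ by \eqref{eq_shearer}. So $U_\Delta$ is star-shaped with respect to $0$, and in particular connected.

Put $r(\theta):=\sup\{t:t\e^{i\theta}\in U_\Delta\}$. Since $U_\Delta$ is open and star-shaped, it has the stated form and $r$ is lower semicontinuous. By Proposition \ref{prop_bounded}, $r$ takes values in $[\lambda_*(\Delta),\lambda_c(\Delta)]$.

For upper semicontinuity, let $\theta_n\to\theta$ and $r(\theta_n)\to t$. Then $\lambda:=t\e^{i\theta}$ lies in $\cl{U_\Delta}\subset B_\eps$, and we must show that $t\leq r(\theta)$. If $\lambda\notin\R$, this follows from the second part of Theorem \ref{thm_star}. If $\lambda>0$, it holds because $r(0)=\lambda_c(\Delta)$ by Theorem \ref{thm_known}$(a)$. Finally, let $\lambda<0$. The points $f_\lambda^n(0)$ are the values $R_T(\lambda)$ for the complete $d$-ary trees, so they lie in the compact interval $D_\eps\cap\R\subset(-1,\infty)$. On this interval $f_\lambda$ is increasing, and $f_\lambda(0)<0$. Hence they decrease to a fixed point $-x\in(-1,0)$, and
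\[
t=x(1-x)^d\leq\lambda_*(\Delta)\leq r(\pi).\qedhere
\]
\end{proof}

\begin{exm}
The argument cannot cover the smallest degrees. For a single vertex, $q_T=\lambda/(1+\lambda)$. At $\lambda=\lambda_c(\Delta)$ and for $\Delta=3,4,5$, this equals $4/5$, $27/43$ and $256/499$, which exceeds $1/\sqrt d$ in each case. So for these degrees $U_\Delta$ is not contained in any $B_\eps$ with $\eps<1/\sqrt d$.
\end{exm}

\section{Applications to approximate counting}
\label{sec_appl}

\subsection*{Algorithms and reductions}
Outside $\cl{U_\Delta}$, Lemma \ref{lem_apriori} provides a single tree that carries the parameter out of a cardioid. This is why we obtain hardness at every point.

\begin{proof}[Proof of Theorem \ref{thm_main2}]
Part $(i)$ follows from Theorem \ref{thm_main} and Theorem \ref{thm_known}$(b)$.

For $(ii)$, let $\lambda\notin\cl{U_\Delta}\cup(0,\infty)$. If $\lambda$ is real, then $\lambda<-\lambda_*(\Delta)$, and Theorem \ref{thm_known}$(c)$ applies directly. So let $\lambda\notin\R$. Then $\lambda\notin B_{35/\Delta}$, since otherwise Theorem \ref{thm_star} and \eqref{eq_int} would give $\lambda\in\cl{U_\Delta}$. By Lemma \ref{lem_apriori}, there is $T\in\T$ with
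\[
Z_T(\lambda)\neq0\qquad\text{and}\qquad|\mu_{T,k}(\lambda)|>14/\Delta.
\]
We can arrange that $|1-q_T(\lambda)|\geq1$: this is automatic if $|\lambda|\leq14/\Delta$, and otherwise we take the empty tree. Hence $|\mu_{T,k+1}(\lambda)|>14/\Delta$ as well.

The numbers $\mu_{T,k}(\lambda)$ and $\mu_{T,k+1}(\lambda)$ are not both real, since then their quotient $1-q_T(\lambda)$, and hence $\lambda$, would be real. Choose $l\in\{k,k+1\}$ such that $\mu:=\mu_{T,l}(\lambda)\notin\R$. Then $\mu\in\Q[i]$, and $\mu\notin\Lambda_{\Delta-l}$ by \eqref{eq_14}. By Theorem \ref{thm_known}$(c)$, it is \#P-hard to approximate $|Z_G(\mu)|$ on graphs of maximum degree at most $\Delta-l$.

Formula \eqref{eq_attach}, with $l$ copies of $T$ at each vertex, reduces this problem to the approximation of $|Z_{G'}(\lambda)|$ on graphs of maximum degree at most $\Delta$. Indeed, $T$ does not depend on $G$, so $G'$ and $Z_T(\lambda)^{l|G|}$ can be computed in polynomial time. To leave room for rounding, we apply the reduction to two disjoint copies of $G$ and take a square root.
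\end{proof}

\subsection*{Decay of correlations}
For entire maps, a kernel consists either entirely of hyperbolic parameters or of none, and both cases occur \cite{mihaljevic}. In our setting, the contraction that is present near $\lambda=0$ spreads over all of $U_\Delta$. Given Theorem \ref{thm_main}, this follows by a standard argument (compare \cite{regts}). We say that two rooted trees \emph{agree to depth $n$} if they become isomorphic after all vertices at distance at least $n$ from the root are removed.

\begin{Proposition}
Let $\Delta\geq1225$, and let $\varphi:U_\Delta\to\D$ be a Riemann map with $\varphi(0)=0$. If $S,T\in\T$ agree to depth $n$, then
\[
|R_S(\lambda)-R_T(\lambda)|\leq|\varphi(\lambda)|^{n+1}\qquad\text{for all }\lambda\in U_\Delta.
\]
\end{Proposition}

\begin{proof}
By \eqref{eq_rec} and induction on $n$, the function $R_S-R_T$ vanishes to order at least $n+1$ at $0$. By Theorem \ref{thm_control}, its modulus on $U_\Delta$ is at most $\operatorname{diam}D_{35/\Delta}<1$. Apply the Schwarz lemma to $(R_S-R_T)\circ\varphi^{-1}$.
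\end{proof}

\begin{Remark}
The number $1225$ comes only from Lemma \ref{lem_apriori}, which ignores the arguments of the numbers $\mu_{T,k}(\lambda)$. The conclusion of Theorem \ref{thm_main} holds, with the same proof, for every $\Delta$ such that $\sup|q_T(\lambda)|<1/\sqrt d$, the supremum being taken over $T\in\T$ and $\lambda\in U_\Delta$. We do not know whether this is the case for all $\Delta\geq6$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{barvinok}
A. Barvinok, `Combinatorics and complexity of partition functions', {\em Algorithms and Combinatorics} 30, Springer (2016).

\bibitem{bencs}
F. Bencs, `On trees with real-rooted independence polynomial', {\em Discrete Math.} 341 (2018), 3321--3330.

\bibitem{bbp}
F. Bencs, P. Buys and H. Peters, `The limit of the zero locus of the independence polynomial for bounded degree graphs', arXiv:2111.06451.

\bibitem{bcsv}
F. Bencs, P. Csikv\'ari, P. Srivastava and J. Vondr\'ak, `On complex roots of the independence polynomial', {\em Proc. ACM-SIAM Symposium on Discrete Algorithms} (2023).

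\bibitem{bggs}
I. Bez\'akov\'a, A. Galanis, L. A. Goldberg and D. \v{S}tefankovi\v{c}, `Inapproximability of the independent set polynomial in the complex plane', {\em SIAM J. Comput.} 49, no. 5 (2020), STOC18-395--STOC18-448.

\bibitem{bbgpr}
D. de Boer, P. Buys, L. Guerini, H. Peters and G. Regts, `Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial', {\em Math. Proc. Cambridge Philos. Soc.} 176 (2024), 459--494.

\bibitem{buys}
P. Buys, `Cayley trees do not determine the maximal zero-free locus of the independence polynomial', {\em Michigan Math. J.} 70 (2021), 635--648.

\bibitem{gsv}
A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda, `Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models', {\em Combin. Probab. Comput.} 25 (2016), 500--559.

\bibitem{krauskopf_kriete}
B. Krauskopf and H. Kriete, `Kernel convergence of hyperbolic components', {\em Ergodic Theory Dynam. Systems} 17 (1997), 1137--1146.

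\bibitem{mihaljevic}
H. Mihaljevi\'{c}-Brandt, `Dynamical approximation and kernels of nonescaping-hyperbolic components', arXiv:0910.0743.

\bibitem{patel_regts}
V. Patel and G. Regts, `Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials', {\em SIAM J. Comput.} 46 (2017), 1893--1919.

\bibitem{peters_regts}
H. Peters and G. Regts, `On a conjecture of Sokal concerning roots of the independence polynomial', {\em Michigan Math. J.} 68 (2019), 33--55.

\bibitem{regts}
G. Regts, `Absence of zeros implies strong spatial mixing', {\em Probab. Theory Related Fields} 186 (2023), 621--641.

\bibitem{scott_sokal}
A. D. Scott and A. D. Sokal, `The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma', {\em J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{shearer}
J. B. Shearer, `On a problem of Spencer', {\em Combinatorica} 5 (1985), 241--245.

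\bibitem{sly_sun}
A. Sly and N. Sun, `Counting in two-spin models on $d$-regular graphs', {\em Ann. Probab.} 42 (2014), 2383--2416.

\bibitem{weitz}
D. Weitz, `Counting independent sets up to the tree threshold', {\em Proc. 38th ACM Symposium on Theory of Computing} (2006), 140--149.

\end{thebibliography}
\end{document}
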